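\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}

\title{Shape-independent calorimetry of an optically levitated nanodiamond}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the absorption of a single levitated nanodiamond can be read from its Brownian motion without a model of the particle. In a rarefied monatomic gas, the heat released per unit mass is fixed by the damping rates and the effective temperatures of the center-of-mass motion. This identity holds for any shape, surface temperature and gas--surface scattering law. We then bound, for arbitrary shapes, the error of estimates based on nitrogen-vacancy (NV) thermometry, and show that the bulk absorption coefficient can be retrieved within a factor 1.41. Applied to published data, these bounds rule out particle shape as the origin of the excess absorption of nanodiamonds.
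\end{abstract}

\maketitle

\section{Introduction}

A levitated diamond hosting NV centers couples a massive oscillator to a controllable spin~\cite{Perdriat}, which makes it a candidate for matter-wave interferometry~\cite{Bose}. Laser heating remains a major obstacle. Purer diamond heats less~\cite{Frangeskou}, but comparing materials requires a reliable measurement of the absorption of one particle.

Rivi\`ere \textit{et al.}~\cite{Thermo} estimated the absorption cross-section of 46 nanodiamonds by NV thermometry. To convert a temperature into a power, they treated each diamond as a sphere and set its thermal accommodation coefficient to one. Methods developed for silica also rely on a sphere and on a model of its collisions with the gas. They use the center-of-mass temperature~\cite{Millen}, the reheating rate~\cite{Hebestreit} or, most recently, the spectrum of individual collisions~\cite{Tseng}. Martinetz \textit{et al.}~\cite{Martinetz} computed the friction and diffusion tensors of hot convex bodies with specular and diffuse reflection, taking the shape and the accommodation coefficient as inputs. Neither is known for a milled nanodiamond, which need not even be convex.

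Here, we remove both inputs. We first derive an exact relation between the force noise, the drag and the heat given to the gas, which yields the absorption cross-section. We then connect it to the internal temperature and to the bulk absorption coefficient of a particle of unknown shape. Finally, we apply these results to published measurements. The work is analytical and contains no new experiment.

\section{Calorimetry from Brownian motion}
\label{sec:calorimetry}

We consider a particle of mass $M$ in a gas of molecules of mass $m$, with density $n$ and temperature $T_0$. We make three assumptions.
\begin{enumerate}
\item[(i)] The flow is free-molecular: the molecules arrive independently from a Maxwellian gas at rest.
\item[(ii)] Each molecule is eventually released. In the frame of the particle, the law of its outgoing state depends on its incoming state, but not on the other molecules or on the particle velocity.
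\item[(iii)] The particle is heavy, $M\gg m$, and its surface moves slowly compared with the molecules.
\end{enumerate}
The scattering law is otherwise arbitrary. The particle may be porous, charged, chemically patchy or unevenly heated, and a molecule may hit it many times. We first treat each encounter as instantaneous. A finite residence time does not change the result (see Supplementary Information).

Let $\mathcal B$ be a ball enclosing the particle and the range of its interaction with the gas. For a particle at rest, molecules enter $\mathcal B$ at a rate $\Phi$. Each enters with a momentum $\mathbf p$ and leaves with a momentum $\mathbf p'$, and $\langle\cdot\rangle$ denotes the average over these molecules. The kicks $\mathbf p-\mathbf p'$ form a Poisson process. Along an axis $q\in\{x,y,z\}$, the momentum received in a time $t$ thus has the variance $2D_qt$, with
\begin{equation}
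D_q=\frac{\Phi}{2}\left\langle (p_q-p'_q)^2\right\rangle .
\label{eq:D}
\end{equation}

Now let the particle move at a small velocity $\mathbf v$. In its frame, the scattering law is unchanged. Only the incoming distribution is modified, since it becomes proportional to $\exp(-|\mathbf p+m\mathbf v|^2/2mk_BT_0)$. To first order, each arrival rate is multiplied by $1-\mathbf p\cdot\mathbf v/k_BT_0$. The mean force is then $\Phi\langle\mathbf p-\mathbf p'\rangle-\bm\zeta\mathbf v$, where the friction tensor $\bm\zeta$ has the diagonal elements
\begin{equation}
\zeta_q=\frac{\Phi}{k_BT_0}\left\langle p_q\,(p_q-p'_q)\right\rangle .
\label{eq:zeta}
\end{equation}

Both coefficients contain the correlation $\langle p_qp'_q\rangle$, which depends on every detail of the shape and of the surface. However, this correlation cancels in the combination
\begin{equation}
D_q-k_BT_0\,\zeta_q=\frac{\Phi}{2}\left\langle p_q'^{\,2}-p_q^2\right\rangle .
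\label{eq:axis}
\end{equation}
Summed over the three axes, the right-hand side is $m\mathcal P_\text{tr}$, where
\begin{equation}
\mathcal P_\text{tr}=\Phi\left\langle\frac{|\mathbf p'|^2-|\mathbf p|^2}{2m}\right\rangle
\end{equation}
is the power given to the translational motion of the molecules. Equation~(\ref{eq:axis}) holds for each orientation of the particle, hence after any average over orientations.

We introduce the damping rates $\Gamma_q=\zeta_q/M$ and the effective temperatures $T_q=D_q/(k_B\zeta_q)$, where $\zeta_q$ and $D_q$ are averaged over the orientations explored. We obtain our main result,
\begin{equation}
\frac{\mathcal P_\text{tr}}{M}=\frac{k_B}{m}\sum_{q}\Gamma_q\,(T_q-T_0)\, .
\label{eq:sumrule}
\end{equation}
It involves no expansion in the temperature rise. For a steadily aligned particle with three independent harmonic modes, $\Gamma_q$ and $T_q$ are the linewidth and the center-of-mass temperature given by the usual fit of the power spectral density. In the general case, they follow from the short-time dynamics (see Supplementary Information).

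A monatomic gas, such as argon, carries heat only as translational energy. At millibar pressures and above, this channel dominates radiative losses. In the steady state, $\mathcal P_\text{tr}$ therefore equals the absorbed power $\sigma_\text{abs}I_\text{las}$, where $I_\text{las}$ is the laser intensity, and
\begin{equation}
\frac{\sigma_\text{abs}}{M}=\frac{k_B}{m\,I_\text{las}}\sum_{q}\Gamma_q\,(T_q-T_0)\, .
\label{eq:sigma}
\end{equation}
The size, the shape, the accommodation coefficient, the internal temperature and the gas pressure are all absent from this expression. The ratios $T_q/T_0$ can be calibrated by extrapolation to zero laser power~\cite{HBM}. The mass is needed only for the absolute cross-section, and it can be measured without reference to the shape~\cite{Ricci,Tandeitnik}.

Equation~(\ref{eq:sumrule}) is reminiscent of the Harada--Sasa equality~\cite{Harada}, which relates a violation of the fluctuation--dissipation relation to the heat dissipated by the observed coordinates. Here, the heat comes from the unobserved lattice, and it exceeds $\sum_q\Gamma_qk_B(T_q-T_0)$ by the factor $M/m\sim10^7$. A link between dissipation and the \emph{mean} force exerted by a gas was found by Fruleux \textit{et al.}~\cite{Fruleux}, with a system-dependent prefactor. For convex bodies with specular and diffuse reflection, Eq.~(\ref{eq:sumrule}) is implicit in the tensors of Ref.~\onlinecite{Martinetz}. To our knowledge, its general validity and its use for calorimetry have not been reported.

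\section{Absorption of a nanodiamond of unknown shape}
\label{sec:absorption}

We next relate this result to NV thermometry. That technique measures the heating coefficient $\beta_\text{heat}$, defined by $T_\text{int}-T_0=\beta_\text{heat}I_\text{las}/p_\text{gas}$, where $T_\text{int}$ is the internal temperature and $p_\text{gas}$ the pressure~\cite{Thermo}.

Introducing $T_\text{int}$ requires a surface model, and we use that of Maxwell. At each impact, a molecule is thermalized at the uniform temperature $T_\text{int}$ and re-emitted diffusely with a probability $\alpha$, which may vary along the surface. Otherwise it is reflected specularly. The shape remains arbitrary. As in Ref.~\onlinecite{HBM}, we define coupling constants $K_q$, and we denote their weighted mean by $\bar K$:
\begin{equation}
K_q=\frac{T_q-T_0}{T_\text{int}-T_0}\,,\qquad
\bar K=\frac{\sum_q\Gamma_qK_q}{\sum_q\Gamma_q}\,.
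\end{equation}
For a gas of specific heat ratio $\gamma$, the total heat flow in this model is $\mathcal P_\text{tr}(\gamma+1)/[4(\gamma-1)]$, that is $3\mathcal P_\text{tr}/2$ in air. Equation~(\ref{eq:sumrule}) then gives
\begin{equation}
\frac{\sigma_\text{abs}}{M}=\frac{\gamma+1}{4(\gamma-1)}\,\frac{k_B}{m}\,\bar K\,\beta_\text{heat}\sum_q\frac{\Gamma_q}{p_\text{gas}}\,.
\label{eq:NV}
\end{equation}
Thus, all the unknown properties of the particle enter through $\bar K$.

This number is tightly constrained. With $\tau=\sqrt{T_\text{int}/T_0}$, we prove in the Supplementary Information that
\begin{align}
0\le K_q&\le\frac12 &&\text{(any shape, any $\alpha$),}\label{eq:upper}\\
K_q&\ge\frac{16}{32+9\pi\tau} &&\text{(any shape, $\alpha=1$),}\label{eq:lower}\\
\bar K&=\frac{4\bar\alpha}{8+\pi\bar\alpha\tau} &&\text{(any convex shape),}\label{eq:convex}
\end{align}
where $\bar\alpha$ is the surface average of $\alpha$. The convex case rests on known single-impact calculations~\cite{Epstein,Martinetz}. The two inequalities include multiple impacts to all orders. The key step is that diffusely scattered molecules are never sent forward on average, however intricate the particle.

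Consider full accommodation and weak heating. Evaluating Eq.~(\ref{eq:NV}) with the value for a sphere, $\bar K=0.359$, is then exact for every convex particle. For any other particle, including an aggregate, the true $\sigma_\text{abs}/M$ lies between 0.73 and 1.40 times this estimate.

If both $T_\text{int}$ and the $T_q$ are measured, $\bar K$ is known. For a convex particle, one then also obtains the accommodation coefficient and the surface $S_\text{part}$:
\begin{equation}
\bar\alpha=\frac{8\bar K}{4-\pi\tau\bar K}\,,\qquad
\frac{S_\text{part}}{M}=\frac{4-\pi\tau\bar K}{4\,n m\bar c}\sum_q\Gamma_q\,,
\label{eq:surface}
\end{equation}
where $\bar c=\sqrt{8k_BT_0/\pi m}$. Plotting $\sigma_\text{abs}/M$ against $S_\text{part}/M$ thus tests for surface absorption without using a hydrodynamic radius.

Finally, we convert the cross-section into a material property. We consider a homogeneous particle in the Rayleigh regime, with density $\rho$ and dielectric constant $\epsilon'+i\epsilon''$, to first order in $\epsilon''$. Let $f_1$ be the volume average of the internal field along the laser polarization, and $f_2$ the average of its squared modulus, both normalized to the incident field. The bulk absorption coefficient $\kappa=2\pi\epsilon''/(\lambda\sqrt{\epsilon'})$ at the wavelength $\lambda$ and the angular trap frequencies $\Omega_q$ satisfy
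\begin{equation}
\kappa=\frac{\rho}{f_2\sqrt{\epsilon'}}\,\frac{\sigma_\text{abs}}{M}\,,\qquad
\Omega_q^2=\frac{(\epsilon'-1)f_1}{2\rho c}\left|\partial_q^2I_\text{las}\right| ,
\label{eq:kappa}
\end{equation}
where $c$ is the speed of light. In a characterized beam, the trap frequency gives $f_1$. For any shape and any distribution of orientations (see Supplementary Information),
\begin{equation}
f_1^2\;\le\; f_2\;\le\; f_1-\frac{1-f_1}{\epsilon'}\;\le\;1\,.
\label{eq:field}
\end{equation}
The ratio of the two bounds on $f_2$ is at most $(\epsilon'+1)^2/4\epsilon'$. Replacing $f_2$ by their geometric mean therefore gives $\kappa$ within a factor $(\epsilon'+1)/(2\sqrt{\epsilon'})$. For diamond, $\epsilon'=5.7$, and this factor is below 1.41. When Eq.~(\ref{eq:sigma}) is used, it is the only uncertainty that the shape leaves on $\kappa$.

\section{Discussion on published measurements}

We first return to the nanodiamonds of Ref.~\onlinecite{Thermo}, studied in air at $\lambda=1550$~nm. Their estimated cross-sections were fitted by $a_hr_\text{hydro}^3$, where $r_\text{hydro}$ is the hydrodynamic radius. The best fit is $a_h=4.0\times10^3$~m$^{-1}$, and the lower edge of the 95.5~\% band is $3.1\times10^2$~m$^{-1}$.

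We keep the Maxwell model and the Rayleigh regime, and replace the spherical hypothesis by the condition $K_q\ge0.22$. For full accommodation, Eq.~(\ref{eq:lower}) guarantees this condition up to 550~K, the working limit of that study. Independently, it is supported by the value $K=0.31\pm0.04$ measured on similar diamonds~\cite{HBM}. We then find, for any shape and orientation (see Supplementary Information),
\begin{equation}
\kappa>
\begin{cases}
0.7~\text{cm}^{-1} & \text{for the best fit,}\\
0.05~\text{cm}^{-1} & \text{at the lower edge.}
\end{cases}
\label{eq:extrinsic}
\end{equation}
Both values exceed the limit of $0.01$~cm$^{-1}$ on the intrinsic absorption of diamond~\cite{Thermo,Webster}. The extrinsic absorption inferred for spheres is therefore not an artifact of flakes, pores or aggregates. Whether it lies in the volume or at the surface cannot be re-examined from the fitted coefficients alone.

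Our result also bears on the widely used two-bath model~\cite{Millen}. For a sphere hit by molecules at a rate $\Phi_h$ and re-emitting them at a temperature $T_\text{em}$, this model gives $\Gamma_q(T_q-T_0)=\Gamma_\text{em}(T_\text{em}-T_0)$, with $M\Gamma_\text{em}=(\pi/6)m\Phi_h\sqrt{T_\text{em}/T_0}$. The actual heat flow is $\mathcal P_\text{tr}=2\Phi_hk_B(T_\text{em}-T_0)$. The model thus predicts $(\pi/4)\sqrt{T_\text{em}/T_0}$ times the excess noise required by Eq.~(\ref{eq:sumrule}). Near room temperature, it overestimates $T_\text{em}-T_0$ by 27~\%. This may explain the accommodation coefficients slightly above one found in Ref.~\onlinecite{HBM}. Identifying the two-axis average $0.31\pm0.04$ with $\bar K$, Eq.~(\ref{eq:surface}) gives $\bar\alpha=0.82\pm0.14$ at $\tau=1$.

Equation~(\ref{eq:sumrule}) needs no NV center. For five freshly trapped silica spheres, Tandeitnik \textit{et al.}~\cite{Tandeitnik} fit $T_z/T_0=1+c_h(\Omega_z/2\pi)^2/\Gamma_z$, with $c_h$ between $3.2\times10^{-3}$ and $5.9\times10^{-3}$~(kHz$^2$\,ms)$^{-1}$. Assuming isotropy, this converts directly into
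\begin{equation}
\frac{\mathcal P_\text{tr}}{M}=\frac{3k_BT_0}{m}\,c_h\left(\frac{\Omega_z}{2\pi}\right)^2 .
\end{equation}
For air at 294~K and their typical frequency of 43~kHz, we obtain $(1.5\text{--}2.8)\times10^9$~W/kg, or 5 to 9~nW per particle. No accommodation coefficient enters these values. They omit the heat carried by molecular rotation, which a measurement in argon would eliminate.

One limitation deserves attention. A hot irregular particle can feel a photophoretic force attached to its body~\cite{Rohatschek}, which fluctuates as it rotates. This force, like non-conservative optical forces, can add to the area of the motional peaks. Two of the eight diamonds of Ref.~\onlinecite{HBM} showed an apparent $K_y>1$, which Eq.~(\ref{eq:upper}) excludes for collision noise. For such particles, Eq.~(\ref{eq:sumrule}) still holds, but $T_q$ must be taken from the short-time dynamics.

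The theory also offers a test with no adjustable parameter. At fixed absorbed power, $\sum_q\Gamma_q(T_q-T_0)/m$ must take the same value in all noble gases and at all pressures where free-molecular cooling dominates, although the internal temperature changes.

\section{Conclusion}

We have shown that the excess force noise on a levitated particle measures the heat it gives to a rarefied monatomic gas. This yields the absorption cross-section of a single nanodiamond with no assumption on its shape or its accommodation coefficient. We have also bounded the shape dependence of estimates based on NV thermometry, and reduced that of the bulk absorption coefficient to a factor 1.41.

The next step is an experimental test in several noble gases. Since the method requires no embedded thermometer, it applies to the ultrapure diamonds sought for quantum experiments, and to irregular particles of other materials.

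\section*{Data Availability Statement}

No data were generated. All experimental values are taken from the cited articles.

\clearpage
\onecolumngrid
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplementary Information}
\end{center}

\section{Finite residence time}

Let a molecule stay on the particle for a random time $\theta$, which may be correlated with $\mathbf p$ and $\mathbf p'$. We fix the orientation and neglect the time of flight across $\mathcal B$. For arrival times $t_j$, the force is
\begin{equation}
F_q(t)=\sum_j\left[p_{q,j}\,\delta(t-t_j)-p'_{q,j}\,\delta(t-t_j-\theta_j)\right].
\end{equation}
By Campbell's theorem~\cite{Kingman}, the two-sided spectrum of a Poisson train of independent pulses is the rate times the mean squared Fourier amplitude of one pulse. Hence
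\begin{equation}
2D_q(\omega)=\Phi\left\langle p_q^2+p_q'^{\,2}-2p_qp'_q\cos\omega\theta\right\rangle .
\end{equation}
A small velocity $v_q(t)\propto e^{-i\omega t}$ multiplies the arrival rate at time $t$ by $1-p_qv_q(t)/k_BT_0$. The mean force changes by $-\Phi\langle p_q^2v_q(t)-p_qp'_qv_q(t-\theta)\rangle/k_BT_0$. The inertia of the adsorbed molecules adds a term in quadrature with $v_q$, which is included in $M$. Therefore
\begin{equation}
k_BT_0\,\mathrm{Re}\,\zeta_q(\omega)=\Phi\left\langle p_q^2-p_qp'_q\cos\omega\theta\right\rangle .
\end{equation}
Subtracting gives $D_q(\omega)-k_BT_0\,\mathrm{Re}\,\zeta_q(\omega)=\Phi\langle p_q'^{\,2}-p_q^2\rangle/2$. Equation~(\ref{eq:axis}) thus holds at every frequency.

\section{Damping and effective temperature of a rotating particle}

At the lowest order in $\sqrt{m/M}\sim10^{-4}$, and on time scales longer than an encounter, the velocity obeys the Langevin equation
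\begin{equation}
M\,d\mathbf v=(\mathbf F-\bm\zeta\mathbf v)\,dt+d\mathbf W,\qquad (dW_q)^2=2D_q\,dt\,.
\end{equation}
Here $\bm\zeta$ and $D_q$ depend on the orientation. The force $\mathbf F$ collects the optical force, the photophoretic force $\Phi\langle\mathbf p-\mathbf p'\rangle$ and the coupling to rotation. It may depend on the position, the orientation and the angular velocity, but not on $\mathbf v$. We assume a stationary state in which $\mathbf F$ and $\mathbf v$ have finite mean squares, and denote its averages by an overline.

Over a time $t$, the drift changes $v_q$ by $O(t)$ in root mean square, whereas the noise contributes the variance $2\overline{D_q}\,t/M^2$. Hence
\begin{equation}
\lim_{t\to0}\frac{\overline{[v_q(t)-v_q(0)]^2}}{t}=\frac{2\overline{D_q}}{M^2}=\frac{2\Gamma_qk_BT_q}{M}\,.
\end{equation}
Next, a purely translational kick $\delta v$ along $q$ leaves $\mathbf F$ and $\bm\zeta$ unchanged just after it is applied. The mean velocity response therefore starts with the slope
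\begin{equation}
\frac{d\,\overline{\delta v_q}}{dt}\Big|_{t=0^+}=-\frac{\overline{\zeta_q}}{M}\,\delta v=-\Gamma_q\,\delta v\,.
\end{equation}
These two relations determine $\Gamma_q$ and $T_q/M$ whatever $\mathbf F$ is. The ratio $T_q/T_0$ follows by comparison with the limit of zero heating. This readout requires a detection bandwidth above the trap, damping and rotation frequencies.

\section{Bounds on the coupling constant}

We consider a bounded particle with a piecewise smooth surface, in the Maxwell model. A molecule is called accommodated if it undergoes at least one diffuse re-emission. Such molecules arrive at a rate $\Phi_a>0$, which does not depend on the orientation, and $\langle\cdot\rangle_a$ is the average over them. We write $\mathbf u=\mathbf p/|\mathbf p|$, $\mathbf u'=\mathbf p'/|\mathbf p'|$ and $\Delta T=T_\text{int}-T_0$.

\paragraph*{Speeds.}
In a thermal flux at temperature $T$, the modulus $|\mathbf p|$ is independent of the direction, with a density proportional to $|\mathbf p|^3e^{-|\mathbf p|^2/2mk_BT}$. Thus
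\begin{equation}
\langle|\mathbf p|^2\rangle=4mk_BT,\qquad \langle|\mathbf p|\rangle^2=\frac{9\pi}{8}mk_BT .
\label{eq:moments}
\end{equation}
The geometric path of a molecule does not depend on its speed. For an accommodated molecule, $|\mathbf p|$, $|\mathbf p'|$ and the pair $(\mathbf u,\mathbf u')$ are therefore independent. The two moduli obey Eq.~(\ref{eq:moments}) at $T_0$ and $T_\text{int}$ respectively.

Each accommodated molecule gains on average the translational energy $2k_B\Delta T$. Its internal heat capacity is $k_B/(\gamma-1)-3k_B/2$, so its total gain is $k_B\Delta T(\gamma+1)/[2(\gamma-1)]$. The ratio of these gains is the prefactor in Eq.~(\ref{eq:NV}).

\paragraph*{Reversal of the paths.}
We use the classical reciprocity of free-molecular flow~\cite{Sone}. Rays crossing a surface element at an angle $\vartheta$ to its normal carry the measure $d\Lambda=(n\bar c/4\pi)\cos\vartheta\,dS\,d^2\mathbf u$. This measure describes both the flux entering $\mathcal B$ and, up to normalization, diffuse emission. It is preserved by free flight, by specular reflection and by reversal of the direction.

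Cut each path at its diffuse events into legs. Give a leg the weight $d\Lambda$, multiplied by $\alpha$ at each end lying on the particle and by $1-\alpha$ at each intermediate specular impact. This weight is invariant under reversal. Let $d\mu=(n\bar c/4)\,\alpha\,dS$. The law of the leg that follows a diffuse event at $\mathbf x$ is its weight divided by $d\mu(\mathbf x)$. The rate of a whole path is then the product of the weights of its legs, divided by $d\mu$ at each junction, and is also invariant under reversal.

Consequently, $(\mathbf u,\mathbf u')$ and $(-\mathbf u',-\mathbf u)$ have the same law. This holds separately for the accommodated molecules and for the others. We can thus define
\begin{equation}
w_q=\langle u_q^2\rangle_a=\langle u_q'^{\,2}\rangle_a\,,\qquad b_q=-\langle u_qu'_q\rangle_a\,,\qquad\text{with }\sum_qw_q=1 .
\end{equation}
The other molecules, labeled $s$, keep their speed. By the same symmetry, they do not contribute to Eq.~(\ref{eq:axis}), and they add $\zeta_q^s=2m\Phi_s\langle(u_q-u'_q)^2\rangle_s\ge0$ to the friction. Inserting Eq.~(\ref{eq:moments}) into Eqs.~(\ref{eq:zeta}) and (\ref{eq:axis}) gives
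\begin{equation}
\zeta_q=4m\Phi_a\Big(w_q+\frac{9\pi}{32}\,\tau\,b_q\Big)+\zeta^s_q\,,\qquad
D_q-k_BT_0\zeta_q=2m\Phi_aw_q\,k_B\Delta T ,
\label{eq:zetaMaxwell}
\end{equation}
and therefore
\begin{equation}
K_q=\frac{2m\Phi_aw_q}{\zeta_q}\,.
\label{eq:Kq}
\end{equation}

\paragraph*{Proof that $0\le b_q\le w_q$.}
The upper bound is the Cauchy--Schwarz inequality. For the lower bound, consider the leg that starts from a diffuse event at $\mathbf x$. For a function $h$ on the surface, let $(Qh)(\mathbf x)$ be the mean value of $h$ at the end of this leg, counting zero if the leg escapes. Let $e(\mathbf x)$ be the mean value of its final $u'_q$, counting zero if the leg does not escape. We use the scalar product $(g,h)=\int gh\,d\mu$.

The quantity $(g,Qh)$ is the integral of $g(\text{start})\,h(\text{end})$ over the legs with both ends on the particle. By reversal, $Q$ is symmetric. Both marginals of this measure on legs are at most $\mu$, so the Cauchy--Schwarz inequality gives $\|Q\|\le1$.

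The first leg of an accommodated molecule is a reversed escaping leg. The rate of first diffuse events in $dS$, weighted by $u_q$, is thus $-e\,d\mu$. It follows that the molecules with exactly $j+1$ diffuse events contribute $(e,Q^je)$ to $\Phi_ab_q$. The modulus of this term is at most the rate of these molecules, and these rates sum to $\Phi_a$. The series converges absolutely, so that
\begin{equation}
\Phi_ab_q=\sum_{j\ge0}(e,Q^je)=\lim_{\xi\to1^-}\big(e,(1-\xi Q)^{-1}e\big)\ge0\,,
\end{equation}
because $1-\xi Q$ is a positive operator for $0<\xi<1$.

Equations~(\ref{eq:zetaMaxwell}) and the inequalities $0\le b_q\le w_q$ are linear, so they survive any average over orientations. With $b_q\ge0$ and $\zeta^s_q\ge0$, Eq.~(\ref{eq:Kq}) gives Eq.~(\ref{eq:upper}). For $\alpha=1$, the non-accommodated molecules miss the particle, so $\zeta_q^s=0$. Then $b_q\le w_q$ gives Eq.~(\ref{eq:lower}).

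\paragraph*{Convex particles.}
Each molecule now hits at most once. The impact rate is $\Phi_h=n\bar cS_\text{part}/4$, and $\Phi_a=\bar\alpha\Phi_h$. For a diffuse event at a point of outward normal $\mathbf N$, the directions $\mathbf u$ and $\mathbf u'$ are independent. Their means are $\mp2\mathbf N/3$, and their components have the mean squares $(1+N_q^2)/4$. Let $\nu_q$ be the average of $N_q^2$ with the weight $\mu$, so that $\sum_q\nu_q=1$. Then
\begin{equation}
w_q=\frac{1+\nu_q}{4}\,,\qquad b_q=\frac{4\nu_q}{9}\,.
\end{equation}
A specular impact has $\langle|\mathbf u-\mathbf u'|^2\rangle=4\langle\cos^2\vartheta\rangle=2$, hence $\sum_q\zeta_q^s=4m(1-\bar\alpha)\Phi_h$. Summing Eq.~(\ref{eq:zetaMaxwell}) over the axes gives
\begin{equation}
M\sum_q\Gamma_q=nm\bar c\,S_\text{part}\Big(1+\frac{\pi}{8}\bar\alpha\tau\Big),\qquad
\bar K=\frac{2m\Phi_a}{M\sum_q\Gamma_q}=\frac{4\bar\alpha}{8+\pi\bar\alpha\tau}\,.
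\end{equation}
This proves Eq.~(\ref{eq:convex}), and solving for $\bar\alpha$ and $S_\text{part}$ gives Eq.~(\ref{eq:surface}). A thin plate moving in its own plane has $b_q\to0$ and $\zeta_q^s\to0$, so the constant $1/2$ in Eq.~(\ref{eq:upper}) is optimal.

\section{Bounds on the internal field}

We use the spectral representation of Fuchs and Bergman~\cite{Bergman}. For a square-integrable vector field in the particle, let $\Pi$ be the operator that extends it by zero, projects it orthogonally onto gradient fields, and restricts the result to the particle. This operator is self-adjoint, with $0\le\Pi\le1$. A polarization $\mathbf P$ creates the field $-\Pi\mathbf P/\epsilon_0$. In a uniform incident field $\mathbf E_0$, and at zeroth order in $\epsilon''$, the internal field is thus $\mathbf E=[1+(\epsilon'-1)\Pi]^{-1}\mathbf E_0$. By the spectral theorem, there is a probability measure $\eta$ on $[0,1]$ such that
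\begin{equation}
f_1=\int y\,d\eta(L),\qquad f_2=\int y^2\,d\eta(L),\qquad y=\frac{1}{1+(\epsilon'-1)L}\in\Big[\frac1{\epsilon'},1\Big].
\end{equation}
Averaging over orientations only replaces $\eta$ by another probability measure. The neglected terms are of relative order $\epsilon''^2$.

The absorbed power is $(2\pi/\lambda)\,\epsilon''f_2\,(M/\rho)\,I_\text{las}$, and the optical potential is $-(\epsilon'-1)f_1(M/\rho)I_\text{las}/2c$. These expressions give Eq.~(\ref{eq:kappa}), where $M\Omega_q^2$ is the mean stiffness.

The inequality $f_2\ge f_1^2$ states that the variance of $y$ is non-negative. Integrating $(1-y)(y-1/\epsilon')\ge0$ gives $f_2\le f_1-(1-f_1)/\epsilon'$. This proves Eq.~(\ref{eq:field}). The ratio of the two bounds is
\begin{equation}
\frac{1+1/\epsilon'}{f_1}-\frac{1}{\epsilon'f_1^2}\le\frac{(\epsilon'+1)^2}{4\epsilon'}\,,
\end{equation}
with equality at $f_1=2/(\epsilon'+1)$.

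\section{Reanalysis of the nanodiamond data}

We treat air as a single species with $m=29$~u and $\gamma=7/5$. The cross-section and the radius used in Ref.~\onlinecite{Thermo} can be written
\begin{equation}
\sigma_0=\frac{3\pi c_0\,\beta_\text{heat}\,r_\text{hydro}^2}{T_0}\,,\qquad
r_\text{hydro}=\Big(1+\frac\pi8\Big)\frac{nm\bar c}{\rho\,\Gamma_q}\,.
\end{equation}
The speed used there in $\sigma_0$ is $c_0=503$~m/s. This is the root-mean-square speed at 294~K, whereas $\bar c\approx463$~m/s. The estimated and the true cross-sections per unit volume are respectively
\begin{equation}
s_0=\frac{3\sigma_0}{4\pi r_\text{hydro}^3}=\frac{c_0}{\bar c}\,\frac{9\rho\,\Gamma_q\,k_B\Delta T}{4(1+\pi/8)\,m\,I_\text{las}}\,,\qquad
s=\frac{\rho\,\sigma_\text{abs}}{M}=\frac{3\rho\,\Phi_a\,k_B\Delta T}{M\,I_\text{las}}\,.
\end{equation}
Using Eq.~(\ref{eq:Kq}) and $w_q\le1$, we find
\begin{equation}
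\frac{s}{s_0}=\frac23\Big(1+\frac\pi8\Big)\frac{\bar c}{c_0}\,\frac{K_q}{w_q}\ge0.85\,K_q\,.
\end{equation}
For $K_q\ge0.22$, this gives $s\ge0.187\,s_0$, whichever axis or average over axes defines $r_\text{hydro}$. Since $f_2\le1$, we have $\kappa\ge s/\sqrt{\epsilon'}\ge0.078\,s_0$. The best fit corresponds to $s_0=3a_h/4\pi=9.5$~cm$^{-1}$, and the lower edge of the band to $s_0=0.74$~cm$^{-1}$. Equation~(\ref{eq:extrinsic}) follows.

For a sphere, $f_2=9/(\epsilon'+2)^2$, and this lower edge corresponds to $\kappa=2$~cm$^{-1}$. Reference~\onlinecite{Thermo} quotes 4~cm$^{-1}$. We have started from the fitted cross-sections, which is the more conservative choice.

\section{Size of the neglected effects}

The following are order-of-magnitude estimates for a diamond of radius 50~nm in argon at 15~mbar.

The mean free path is about 4~$\mu$m. Departures from assumption (i) are thus expected at the percent level, and decrease with the pressure.

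The gas conductance per unit area is $\bar\alpha\,p_\text{gas}\bar c/2T_0\approx10^3\,\bar\alpha$~W\,m$^{-2}$\,K$^{-1}$. A black surface at 550~K would radiate the equivalent of 19~W\,m$^{-2}$\,K$^{-1}$, and a weakly absorbing nanoparticle radiates much less.

Photon recoil adds about $\mathcal P_\text{sc}\hbar\omega_\text{las}/c^2$ to $\sum_qD_q$, where $\mathcal P_\text{sc}$ is the scattered power and $\hbar\omega_\text{las}$ the photon energy. It mimics an absorbed power $\mathcal P_\text{sc}\hbar\omega_\text{las}/mc^2\approx2\times10^{-11}\,\mathcal P_\text{sc}$ at 1550~nm.

\end{document}
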